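\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\holant}{Holant}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}

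\title{The Converse of the Real Orthogonal Holant Theorem\\ on Grids of Nearly Linear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Young proved that two sets of real-valued signatures are related by an orthogonal transformation if they have the same Holant value on every signature grid. We show that narrow grids already force this conclusion. For signatures of bounded arity on a domain of size $q$, it suffices to compare grids of cutwidth, and hence of treewidth, $O(q\log\log q)$. The bound is polynomial in the arity and independent of the number of signatures. It is optimal up to the factor $\log\log q$, since treewidth $\Omega(q)$ is necessary even for a single symmetric ternary signature. As a consequence, the worst-case Nullstellensatz degree of refuting orthogonal equivalence of real tensors of a fixed order at least three lies between $\Omega(q)$ and $O(q\log\log q)$.
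\end{abstract}

\section{Introduction}
\paragraph{Holant problems.}
In the Holant framework of Cai, Lu, and Xia \cite{clx}, a counting problem is specified by a set $\fc$ of tensors, called \emph{signatures}, on a domain of size $q$. An instance is a tensor network built from $\fc$, called a \emph{signature grid}, and the answer is its contraction, the \emph{Holant value}. By Valiant's Holant theorem \cite{valiant}, an orthogonal change of basis preserves every Holant value.

Young \cite{young} proved the converse for real signatures. This settled a case of a conjecture of Xia \cite{xia} and extended a theorem of Schrijver \cite{schrijver} on edge coloring models. Cai and Young \cite{caiyoung} then obtained converses for complex signatures, either up to orbit closure or under a nonvanishing hypothesis. These theorems assume agreement on \emph{all} grids. We ask how complicated the underlying graphs really have to be, and for bounded arity we answer the question up to a doubly logarithmic factor.

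\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:lower}, informal]
Fix $n\ge3$. Two sets of real signatures of arity at most $n$ on a domain of size $q$ are related by a real orthogonal transformation if and only if their Holant values agree on all grids of cutwidth $O(q\log\log q)$. Agreement on all grids of treewidth $o(q)$ is not sufficient.
\end{theorem}

\paragraph{Counting indistinguishability and width.}
The corresponding question for graphs is well understood. Homomorphism counts determine a graph up to isomorphism \cite{lovasz}, and counts from graphs of treewidth $k$ have the power of the $k$-dimensional Weisfeiler--Leman algorithm \cite{dvorak,dgr}. For graphs on $q$ vertices, treewidth $q$ is therefore enough, because one can pin every vertex. Treewidth $\Omega(q)$ is necessary by the theorem of Cai, F\"urer, and Immerman \cite{cfi}.

For signatures, the objects to pin are vectors. Each has $q$ continuous coordinates, so pinning a basis involves $q^2$ parameters. The same quantity governs the general bounds of invariant theory. Derksen's degree bound \cite{derksen} yields distinguishing grids with $n^{O(q^2)}$ vertices, and Zhou \cite[Theorem 2.2]{zhou} works out an explicit version of it for Holant gadgets. That bound places no further restriction on the width. Our proof uses only $O(n)$ pinned vectors, however large $q$ is.

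\paragraph{Tensor isomorphism.}
Fixing the images of a few vectors and then studying the resulting matrices is an established technique in algorithms for tensor isomorphism over finite fields \cite{liqiao,sun}. It is one ingredient in the recent singly exponential algorithm of Qiao and Zhang \cite{qiaozhang}. We borrow this general idea. In our setting the possible images cannot be enumerated, and each deduction from them has to be certified by a polynomial identity of small degree. Galesi, Grochow, Pitassi, and She \cite{ggps} studied the degree of such certificates for tensor isomorphism and proved lower bounds linear in the dimension. Corollary \ref{cor:null} gives a nearly linear upper bound for the real orthogonal version of the problem.

\paragraph{Overview.}
Section \ref{sec:prelim} fixes notation and states the main theorem, which is proved in Sections \ref{sec:round} and \ref{sec:pin}. Section \ref{sec:round} is mostly analytic. Agreement on narrow grids produces a linear functional that behaves like an orthogonal transformation on polynomials of low degree. An integral formula lets us approximately fix the images of the pinned vectors under this functional. From there we deduce agreement on all grids, and Young's theorem finishes the proof.

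Section \ref{sec:pin} is algebraic and supplies the vectors. It shows that a few pinned vectors reduce a ternary signature to vectors and matrices, apart from pieces attached to subspaces that occur with high multiplicity. On such subspaces one pinned vector encodes many. The number of available vectors is thereby squared at each step, so $O(\log\log q)$ steps suffice.

Section \ref{sec:cons} proves the lower bound and the Nullstellensatz corollary. Section \ref{sec:var} describes what remains open.

\section{Preliminaries and the Main Theorem}\label{sec:prelim}
\subsection{Holant Problems}
Let $V=\rr^q$, with standard basis $e_1,\dots,e_q$. A \emph{signature} of \emph{arity} $s$ is a tensor in $V^{\otimes s}$. Signatures are real unless we say otherwise. Unary and binary signatures are identified with vectors and matrices, and $P_E$ is the orthogonal projector onto a subspace $E$. For $v\in V$, the \emph{slice} $T(v)$ is the contraction of the first input of $T$ with $v$. Thus $T=\sum_ie_i\otimes T(e_i)$.

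A transformation $g$ acts on $s$-ary signatures by $gT:=g^{\otimes s}T$. On a matrix $A$ this action is $A\mapsto gAg^\top$. For a set $\Sc$ of signatures, $\stab(\Sc)\subseteq O(q)$ is the group fixing every member of $\Sc$. We write $Z\cdot T$ for the derived action of a skew-symmetric matrix $Z$. It satisfies the Leibniz rule on tensor products, and $Z\cdot A=ZA-AZ$.

An \emph{$\fc$-grid} $\Omega$ is a multigraph in which each vertex $v$ carries a signature $F_v\in\fc$ of arity $\deg v$ and an ordering $\delta(v)$ of its edge ends. Loops, including vertexless loops, are allowed. Its value is
\[
 \holant_\Omega(\fc)=\sum_{\sigma:E(\Omega)\to\{1,\dots,q\}}\ \prod_vF_v(\sigma|_{\delta(v)}).
\]
The \emph{cutwidth} of $\Omega$ is the least $w$ such that, in some linear order of the vertices, at most $w$ edges leave each initial segment. Recall that $\text{treewidth}\le\text{pathwidth}\le\text{cutwidth}$.

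Following \cite{young}, two signature sets $\fc,\gc$ on the same domain are \emph{similar} if they come with an arity-preserving bijection $F\leftrightsquigarrow G$. The sets may be infinite and may have repeated members. We write $\holant_\Omega(\gc)$ for the value of an $\fc$-grid after each $F$ is replaced by its $G$. The sets are \emph{ortho-equivalent} if some $g\in O(q)$ satisfies $gF=G$ for all $F\leftrightsquigarrow G$. Any matrix $H$ with $H^\top H=I$, real or complex, commutes with contractions and so preserves all Holant values. This is the orthogonal Holant theorem. Its converse is the following.

\begin{theorem}[Young \cite{young}]\label{thm:young}
If $\fc$ and $\gc$ are similar sets of real signatures and $\holant_\Omega(\fc)=\holant_\Omega(\gc)$ for every $\fc$-grid $\Omega$, then $\fc$ and $\gc$ are ortho-equivalent.
\end{theorem}

\subsection{The Main Theorem}
Let $\pc_k$ be the space of functions on $O(q)$ given by polynomials of degree at most $k$ in the matrix entries. Let $\ell(q)$ be the least integer $\ell\ge0$ with $2^{2^\ell}\ge q$, so $\ell(q)=\lceil\log_2\log_2q\rceil$ for $q\ge2$.

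\begin{definition}[Pseudo-transformation]
Let $\fc,\gc$ be similar, with arities at most $n$. A \emph{pseudo-transformation of degree $w$} from $\fc$ to $\gc$ is a linear functional $L$ on $\pc_w$ such that $L(1)=1$ and
\[
 L\big(p(g)\,(gF-G)_\alpha\big)=0
\]
for all $F\leftrightsquigarrow G$, all entries $\alpha$, and all $p\in\pc_{w-n}$.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge3$, let $\fc,\gc$ be similar sets of real signatures of arity at most $n$ on a domain of size $q$, and let $w$ be an integer with
\[
 w\ \ge\ C\,n^3\,(n+\ell(q))\,q .
\]
Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\holant_\Omega(\fc)=\holant_\Omega(\gc)$ for every $\fc$-grid $\Omega$ of cutwidth at most $w$.
\item There is a pseudo-transformation of degree $w$ from $\fc$ to $\gc$.
\item $\fc$ and $\gc$ are ortho-equivalent.
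\end{enumerate}
\end{theorem}
The theorem remains true, as a weaker statement, with pathwidth or treewidth in place of cutwidth.

\subsection{Stabilizers of Vectors and Matrices}
Call $K\subseteq O(q)$ \emph{classical} if $K=\stab(\Sc)$ for a set $\Sc$ of signatures of arity at most two. Let $U_K$ be the space of vectors fixed by $K$, and let $\ac_K$ be the algebra of matrices commuting with $K$. We use the following standard facts.

\begin{proposition}\label{prop:classical}
Let $K=\stab(\Sc)$ be as above.
\begin{enumerate}
\item The unital algebra $\ac_K$ is generated by the matrices in $\Sc$, their transposes, and the products $uv^\top$ of vectors in $\Sc$. The space $U_K$ is spanned by the vectors $Au$ with $A\in\ac_K$ and $u\in\Sc$.
\item There is an orthogonal decomposition $V=U_K\oplus\bigoplus_i(\dd_i^{\mu_i})^{\oplus d_i}$, with $\dd_i\in\{\rr,\cc,\mathbb H\}$, in which $K=\prod_iU(\mu_i,\dd_i)$. The $i$th unitary group acts naturally on every copy of $\dd_i^{\mu_i}$ in the $i$th summand, and trivially on the other summands.
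\item Every signature fixed by $K$ is a linear combination of tensor products of members of $U_K\cup\ac_K$, with inputs permuted.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ac$ and $U$ be the algebra and the space generated as in part 1. Then $K$ consists of the orthogonal matrices that fix $U$ pointwise and commute with $\ac$. The algebra $\ac$ is closed under transposition and has $\End(U)$ as a direct summand. Wedderburn's theorem for its action on $U^\perp$ gives the decomposition in part 2, with $U$ in place of $U_K$. Since $K$ contains $P_U-P_{U^\perp}$, we have $U_K=U$. Since $U(\mu,\dd)$ spans $\dd^{\mu\times\mu}$ over $\rr$, the double commutant theorem gives $\ac_K=\ac$. After complexification, part 3 is the first fundamental theorem of invariant theory for the orthogonal, general linear, and symplectic groups \cite{weyl}, applied to each factor.
\end{proof}

\subsection{Certified Invariance}
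We will need to know the degree in which the invariance of one signature follows from the invariance of others.

\begin{definition}[$\cl{\Sc}{k}$]
For a set $\Sc$ of signatures, let $\cl{\Sc}{k}$ be the set of signatures $T$ such that each entry of $hT-T$, as a function of $h\in O(q)$, is a finite sum of terms $p(h)\,(hS-S)_\alpha$ with $p\in\pc_k$ and $S\in\Sc$.
\end{definition}

\begin{proposition}\label{prop:rules}
\leavevmode
\begin{enumerate}
\item The set $\cl{\Sc}{k}$ contains $\Sc$ and $I$. It is closed under linear combinations, permutations of inputs, and contractions. Also $\cl{\cl{\Sc}{k}}{l}\subseteq\cl{\Sc}{k+l}$.
\item A tensor product of members of $\Sc$ of total arity $s$ lies in $\cl{\Sc}{s}$.
\item If the members of $\Sc$ have arity at most two, then every $s$-ary signature fixed by $\stab(\Sc)$ lies in $\cl{\Sc}{s+7}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 holds by substitution, and because the listed operations are linear and commute with $O(q)$. Part 2 follows by telescoping, one factor at a time.

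For part 3, let $B=A_1\cdots A_r$ be a product of matrices. In ordinary matrix notation,
\[
 hBh^\top-B=(hB-Bh)h^\top=\sum_{i=1}^rA_1\cdots A_{i-1}\,(hA_ih^\top-A_i)\,h\,A_{i+1}\cdots A_r\,h^\top .
\]
Hence $B\in\cl{\{A_1,\dots,A_r\}}{2}$, \emph{whatever the length $r$}. Put $K=\stab(\Sc)$. The generators of $\ac_K$ in Proposition \ref{prop:classical} lie in $\cl{\Sc}{2}$, so $\ac_K\subseteq\cl{\Sc}{4}$, and then $U_K\subseteq\cl{\Sc}{7}$. Now combine part 3 of that proposition with parts 1 and 2 above.
\end{proof}

\section{Rounding: The Proof of Theorem \ref{thm:main}}\label{sec:round}
The first step converts equal Holant values into a solution of a linear system. It adapts to tensors the method used for graphs of bounded pathwidth by Grohe, Rattan, and Seppelt \cite{grs}.

\begin{lemma}\label{lem:pseudo}
Let $\fc,\gc$ be similar, with arities at most $n$, and let $w\ge n$. If they agree on all grids of cutwidth at most $w$, then there is a pseudo-transformation of degree $w$ from $\fc$ to $\gc$.
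\end{lemma}
\begin{proof}
Let $\mathbb V=\bigoplus_{j=0}^wV^{\otimes j}$, and let $\mathbf 1$ be the scalar $1\in V^{\otimes0}$. Consider the following operators, each of which maps one summand of $\mathbb V$ to one summand and vanishes on the others:
\begin{itemize}
\item the permutations of tensor factors, the maps $T\mapsto I\otimes T$, and their transposes;
\item the maps $T\mapsto F\otimes T$ for $F\in\fc$, and their transposes.
\end{itemize}
For a word $u$ in these operators, let $u_\fc$ be its product, and let $u_\gc$ be the product with each $F$ replaced by its $G$.

We claim that $\langle\mathbf 1,u_\fc\mathbf 1\rangle=\langle\mathbf 1,u_\gc\mathbf 1\rangle$. If the successive sources and targets do not match, both sides vanish. Otherwise they are the two values of a grid with one vertex for each letter of the second kind. Order the vertices as in the word. At most $w$ strands pass between consecutive letters, so this grid has cutwidth at most $w$, and the claim follows.

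Words are closed under concatenation and transposition. Hence the families $(u_\fc\mathbf 1)_u$ and $(u_\gc\mathbf 1)_u$ have the same Gram matrix, and $u_\fc\mathbf 1\mapsto u_\gc\mathbf 1$ defines an isometry between their spans. The orthogonal complement of the first span is invariant under every $u_\fc$. Extending the isometry by zero there gives an operator $\Phi$ on $\mathbb V$ with $\Phi u_\fc=u_\gc\Phi$ for all $u$. In particular, $\Phi$ commutes with the operators of the first kind, and
\begin{equation}\label{eq:Phi}
 \Phi\mathbf 1=\mathbf 1,\qquad \Phi(F\otimes T)=G\otimes\Phi T\quad\text{for $T$ of arity at most $w-n$.}
\end{equation}

By the first fundamental theorem for $O(q)$, the equivariant maps $V^{\otimes i}\to V^{\otimes j}$ are spanned by pairings of the $i+j$ factors. Each pairing is a product of operators of the first kind: permute, contract, insert copies of $I$, and permute again. So $\Phi$ commutes with the commutant of $O(q)$ on $\mathbb V$. By the double commutant theorem, $\Phi=\sum_ic_ig_i$ for finitely many $c_i\in\rr$ and $g_i\in O(q)$. Put $L(p)=\sum_ic_ip(g_i)$. The entries of $gT$, for $T$ as in \eqref{eq:Phi}, span $\pc_{w-n}$. Thus \eqref{eq:Phi} says that $L$ is a pseudo-transformation.
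\end{proof}

The next lemma approximately fixes the values of $m$ linear functions of $g$. Its cost is proportional to $m$ and does not involve the dimension of $O(q)$. The integral in the proof is a weighted Cauchy--Fantappi\`e formula, of the kind used for polynomial division by Berndtsson \cite{berndtsson}; see also \cite{ag}. We prove the identity we need.

For the rest of this section we allow complex coefficients in $\pc_k$, fix a norm on it, and give functionals the dual norm. In estimates involving $\rho$, implied constants may depend on all the data except $\rho$ and $\zeta$.

\begin{lemma}\label{lem:condition}
Let $y_1,\dots,y_m\in\pc_1$ with $m\ge1$, and let $k\ge n$ and $a\ge1$ be integers. Let $\nc\subseteq\pc_k$ be the span of the functions $p\,(gF-G)_\alpha$ with $p\in\pc_{k-n}$. Suppose there is a pseudo-transformation $L$ of degree $w\ge(2a+5)mk$. Then for every sufficiently large $\rho$ there are $\zeta\in\cc^m$ and a complex linear functional $\varphi$ on $\pc_k$ such that
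\[
 \varphi(1)=1,\qquad\varphi(\nc)=0,\qquad\|\varphi\|\le\rho,\qquad
 |\varphi((\zeta_i-y_i)p)|\le\rho^{-a}\|p\|
\]
for all $i$ and all $p\in\pc_{k-1}$.
\end{lemma}
\begin{proof}
For $\zeta\in\cc^m$ and $s\in\pc_{k-1}^m$ put
\[
 \varepsilon(\zeta,s)=1-\sum_i(\zeta_i-y_i)s_i\in\pc_k .
\]
Suppose the conclusion fails for arbitrarily large $\rho$, and consider such a $\rho$. For each $\zeta$, the set
\[
 \Big\{\sum_i(\zeta_i-y_i)s_i+r+\nu\ :\ s_i\in\pc_{k-1},\ \|s_i\|\le\rho^a,\ r\in\pc_k,\ \|r\|\le1/\rho,\ \nu\in\nc\Big\}
\]
is closed, convex, and balanced. If it omitted $1$, some $\varphi$ with $\varphi(1)=1$ would have modulus at most $1$ on it, and this $\varphi$ would satisfy the conclusion. So for every $\zeta$ there is an $s$ with $\|s_i\|\le\rho^a$ and $\operatorname{dist}(\varepsilon(\zeta,s),\nc)\le1/\rho$.

We make this choice smooth. A choice made at one point satisfies
\begin{equation}\label{eq:small}
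 \operatorname{dist}(\varepsilon(\zeta,s),\nc)=O(1/\rho)
\end{equation}
at all $\zeta$ within distance $O(\rho^{-a-1})$ of that point. Since $\varepsilon$ is affine in $s$, convex combinations preserve \eqref{eq:small}. Take a partition of unity formed by the lattice translates of a fixed bump function, rescale it to mesh $\rho^{-a-1}$, and use it to average the choices made at the lattice points. For $|\zeta|\ge\rho$, condition \eqref{eq:small} also holds for the constants
\[
 s_i^0(\zeta)=\frac{\bar\zeta_i}{1+|\zeta|^2},\qquad\text{since}\qquad
 \varepsilon(\zeta,s^0(\zeta))=\frac{1+\sum_i\bar\zeta_iy_i}{1+|\zeta|^2}.
\]
Join the two choices by a cutoff function on $\rho\le|\zeta|\le2\rho$. We get a smooth map $s(\zeta)$ on the ball $B=\{|\zeta|\le2\rho\}$ that satisfies \eqref{eq:small}, has first derivatives $O(\rho^{2a+1})$, and equals $s^0$ near $\partial B$.

Put $N=(2a+4)m$ and fix $g\in O(q)$. The form
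\[
 \Big(1-\sum_i(\zeta_i-y_i(g))\sigma_i\Big)^Nd\sigma_1\wedge\dots\wedge d\sigma_m\wedge d\zeta_1\wedge\dots\wedge d\zeta_m
\]
on $\cc^{2m}$ is holomorphic of top degree, so it is closed and hence exact. By Stokes' theorem, its integrals over the graphs $\sigma=s(\zeta)(g)$ and $\sigma=s^0(\zeta)$ above $B$ are equal. Now $\det(\partial s_i^0/\partial\bar\zeta_j)=(1+|\zeta|^2)^{-m-1}$, and nonconstant monomials in $\bar\zeta$ integrate to zero against radial functions. Therefore
\begin{equation}\label{eq:integral}
 \int_B\varepsilon(\zeta,s(\zeta))^N\det\Big(\frac{\partial s_i}{\partial\bar\zeta_j}\Big)\,d\mathrm{vol}
 =\int_B(1+|\zeta|^2)^{-N-m-1}\,d\mathrm{vol}.
\end{equation}
This holds for every $g$, so it is an identity in $\pc_{(N+m)k}\subseteq\pc_w$.

Apply $L$ to \eqref{eq:integral}. The right side is a positive constant that increases with $\rho$. On the left, $L$ annihilates $\nc\cdot\pc_{w-k}$, so by \eqref{eq:small} each factor $\varepsilon$ may be replaced by an element of norm $O(1/\rho)$. Thus $L$ of the left side is
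\[
 O\big(\rho^{2m}\rho^{-N}\rho^{(2a+1)m}\big)=O(\rho^{-m}).
\]
This is a contradiction for large $\rho$.
\end{proof}

We will take the $y_i$ to be the coordinates of $gx$, for $x$ in a set $X$ of pinned vectors. The next lemma supplies $X$. Its proof occupies Section \ref{sec:pin}.

\begin{lemma}[Pinning]\label{lem:pin}
Let $\fc$ be a set of signatures of arity at most $n$, where $n\ge3$. There are a set $X$ of at most $129(n-2)$ vectors and a set $\Sc$ of signatures of arity at most two such that
\[
 \stab(\Sc)\subseteq\stab(\fc)\qquad\text{and}\qquad\Sc\subseteq\cl{\fc\cup X}{C_1n(n+\ell(q))},
\]
where $C_1$ is an absolute constant.
\end{lemma}

Without the bound on $|X|$ one could take both $X$ and $\Sc$ to be a basis of $V$. The proof below would then give a width quadratic in $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (iii)$\Rightarrow$(i) is the orthogonal Holant theorem, and (i)$\Rightarrow$(ii) is Lemma \ref{lem:pseudo}. Assume (ii).

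Take $X$ and $\Sc$ from Lemma \ref{lem:pin}. We may assume $X\ne\varnothing$. Put $K=\stab(\Sc)$, $U=U_K$, and $\ac=\ac_K$. By Proposition \ref{prop:rules}, $U\cup\ac\subseteq\cl{\fc\cup X}{\kappa}$ for $\kappa=C_1n(n+\ell(q))+9$. Let $y_1,\dots,y_m$ be the coordinates of the vectors $gx$ for $x\in X$, so that $m=q|X|$, and set
\[
 k=\kappa+2n+2,\qquad a=2n+1 .
\]
If $C$ is a large enough absolute constant, then $(2a+5)mk\le w$. So Lemma \ref{lem:condition} gives $\zeta$ and $\varphi$ for each large $\rho$.

For a signature $T$ of arity at most $n+1$, let $T^\varphi$ be the complex signature obtained by applying $\varphi$ to each entry of $gT$. The map $T\mapsto T^\varphi$ is linear and commutes with permutations and contractions. It satisfies $T^\varphi=O(\rho)$, $I^\varphi=I$, and $F^\varphi=G$ for $F\leftrightsquigarrow G$.

\medskip\noindent\emph{Step 1: the map is nearly multiplicative on $U\cup\ac$.}
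Let $S\in U\cup\ac$. For $g,g'\in O(q)$, substitute $h=g'^\top g$ in the identities expressing $S\in\cl{\fc\cup X}{\kappa}$. We have $gS-g'S=g'(hS-S)$ and $hT-T=g'^\top(gT-g'T)$. Hence each entry of $gS-g'S$ is a finite sum of terms
\[
 r(g)\,r'(g')\,(gT-g'T)_\alpha,\qquad r\in\pc_\kappa,\quad r'\in\pc_{\kappa+n+2},\quad T\in\fc\cup X .
\]
Multiply by a fixed $p(g)\in\pc_n$ and apply $\varphi$ in each of the two variables. Both $pr$ and $r'$ lie in $\pc_{k-n}$. A term with $T=F$ gives zero, since $gF-g'F=(gF-G)-(g'F-G)$. A term with $T\in X$ gives $O(\rho^{1-a})$, since $y_i(g)-y_i(g')=(\zeta_i-y_i(g'))-(\zeta_i-y_i(g))$. Therefore
\[
 \varphi(p\,gS)=\varphi(p)\,S^\varphi+O(\rho^{1-a}).
\]
Now let $S_1,\dots,S_j\in U\cup\ac$ have total arity at most $n+1$, with $j\le n$. Take $p$ to be an entry of $g(S_1\otimes\dots\otimes S_{j-1})$ and use induction on $j$. The resulting error is $O(\rho^{j-1-a})$, so
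\begin{equation}\label{eq:mult}
 (S_1\otimes\dots\otimes S_j)^\varphi=S_1^\varphi\otimes\dots\otimes S_j^\varphi+O(\rho^{-n-2}).
\end{equation}
In particular $(AB)^\varphi=A^\varphi B^\varphi+O(\rho^{-n-2})$ for $A,B\in\ac$.

\medskip\noindent\emph{Step 2: a change of basis makes the matrices $A^\varphi$ bounded.}
Fix a basis $A_1=I,A_2,\dots$ of $\ac$, and put
\[
 Q=\sum_i(A_i^\varphi)^*A_i^\varphi,\qquad Q'=\overline Q^{\,-1}.
\]
Then $Q'\preceq I\preceq Q\preceq O(\rho^2)I$. Fix $A\in\ac$ and write $B=A^\varphi$. Each $A_i^\varphi B$ differs by $O(1)$ from a fixed linear combination of the $A_j^\varphi$. It follows that $B^*QB\preceq O(1)Q$, that is, $\|Q^{1/2}BQ^{-1/2}\|=O(1)$. The same estimate holds for $B^\top=(A^\top)^\varphi$. Transposing it, and using $Q^\top=\overline Q$, gives $B^*Q'B\preceq O(1)Q'$.

Let $M=Q\mathbin{\#}Q'=Q^{1/2}(Q^{-1/2}Q'Q^{-1/2})^{1/2}Q^{1/2}$ be the matrix geometric mean. This mean is symmetric, monotone, and homogeneous, and it commutes with inversion and with entrywise conjugation. It extends to positive semidefinite matrices and satisfies the transformer inequality $B^*(Q\mathbin{\#}Q')B\preceq(B^*QB)\mathbin{\#}(B^*Q'B)$ \cite{kuboando}. Consequently
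\[
 \overline M^{\,-1}=M,\qquad M\preceq O(\rho^2)I,\qquad B^*MB\preceq O(1)M .
\]
So the Hermitian matrix $H=M^{1/2}$ satisfies $H^\top=\overline H=H^{-1}$ and $\|H\|=O(\rho)$. Moreover $HA^\varphi H^\top=O(1)$ for every $A\in\ac$.

\medskip\noindent\emph{Step 3: passing to the limit.}
Let $\widetilde T$ be the transform of the signature $T^\varphi$ by $H$. Since $H^\top H=I$, the map $T\mapsto\widetilde T$ still commutes with permutations and contractions. The transformation enlarges the error in \eqref{eq:mult} by a factor $O(\rho^{n+1})$, so
\begin{equation}\label{eq:mult2}
 (S_1\otimes\dots\otimes S_j)^\sim=\widetilde S_1\otimes\dots\otimes\widetilde S_j+O(1/\rho).
\end{equation}
By Step 2, $\widetilde A$ is bounded for $A\in\ac$. For $u\in U$ we have $u\otimes u\in\ac$, so \eqref{eq:mult2} shows that $\widetilde u$ is bounded too. Choose a sequence $\rho\to\infty$ along which $\widetilde S$ converges, to $\widehat S$ say, for all $S\in U\cup\ac$. For $A,B\in\ac$ and $u,v\in U$, the limits satisfy
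\[
 \widehat{AB}=\widehat A\widehat B,\quad\widehat{A^\top}=\widehat A^{\,\top},\quad\tr\widehat A=\tr A,\quad
 \widehat{Au}=\widehat A\widehat u,\quad\widehat u^{\,\top}\widehat v=u^\top v .
\]
A grid of vectors and matrices is a disjoint union of paths and cycles. By these identities, replacing each $S$ by $\widehat S$ preserves the value of every $(U\cup\ac)$-grid.

The group $K$ fixes each $F\in\fc$. By Proposition \ref{prop:classical}, $F$ is a linear combination of permuted tensor products of members of $U\cup\ac$. Let $\widehat F$ be the same expression with each factor $S$ replaced by $\widehat S$, and let $\widehat\fc$ be the set of these signatures. Expanding at every vertex shows that $\holant_\Omega(\widehat\fc)=\holant_\Omega(\fc)$ for every $\fc$-grid $\Omega$. On the other hand, $HG=\widetilde F\to\widehat F$ by \eqref{eq:mult2}. Hence, for every $\Omega$ of any width,
\[
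 \holant_\Omega(\gc)=\holant_\Omega(H\gc)\longrightarrow\holant_\Omega(\widehat\fc)=\holant_\Omega(\fc).
\]
The left side does not depend on $\rho$, so it equals $\holant_\Omega(\fc)$. Theorem \ref{thm:young} now gives (iii).
\end{proof}

\section{Pinning a Few Vectors}\label{sec:pin}
In this section we prove Lemma \ref{lem:pin}. Scalars are real again, and all implied constants are absolute.

\subsection{Reducible Signatures and Generic Slices}
\begin{definition}[$j$-reducible]
Let $K$ be classical. A signature is \emph{$j$-reducible over $K$} if it is a sum of terms that, after permuting inputs, have the form $A\otimes B$, where $A$ is any signature of arity at most $j$ and $B$ is fixed by $K$.
\end{definition}

Reducibility is preserved by sums, by permuting inputs, by applying a matrix of $\ac_K$ to an input, and by passing to a classical subgroup of $K$. The next lemma replaces a reducible signature by signatures of small arity.

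\begin{lemma}\label{lem:extract}
Let $K=\stab(\Sc)$, where the members of $\Sc$ have arity at most two. Let $T$ have arity $s\ge j$ and be $j$-reducible over $K$. Then there is a finite set $\tc\subseteq\cl{\Sc\cup\{T\}}{5s+7}$ of signatures of arity at most $j$ such that $K\cap\stab(\tc)$ fixes $T$.
\end{lemma}
\begin{proof}
Write $T=\sum_i\pi_i(A_i\otimes B_i)$, where $\pi_i$ permutes inputs, $A_i$ has arity $j_i\le j$, and $K$ fixes $B_i$. The linear map
\[
 \iota:\bigoplus_iV^{\otimes j_i}\to V^{\otimes s},\qquad(A_i')_i\mapsto\sum_i\pi_i(A_i'\otimes B_i)
\]
is $K$-equivariant. Since $K$ acts orthogonally, so is its Moore--Penrose inverse $\iota^+$. Let $\tc$ be the set of components of $\iota^+T$. As $T=\iota\iota^+T$, the group $K\cap\stab(\tc)$ fixes $T$. Each member of $\tc$ is a contraction of $T$ with a $K$-fixed signature of arity at most $2s$. Proposition \ref{prop:rules} places it in $\cl{\Sc\cup\{T\}}{(2s+7)+3s}$.
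\end{proof}

The pinned vectors will be chosen using the following standard consequence of the slice theorem for compact groups \cite{bredon}.

\begin{lemma}\label{lem:generic}
Let $\Psi$ be a linear map from a finite-dimensional real vector space to a finite direct sum $W$ of tensor powers of $V$. There is a point $x$ such that, for every $v$,
\[
 \Psi(v)=Z\cdot\Psi(x)+B
\]
for some skew-symmetric $Z$ and some $B\in W$ fixed by $\stab(\Psi(x))$.
\end{lemma}
\begin{proof}
Choose $x$ so that the stabilizer $J$ of $p=\Psi(x)$ has the least possible dimension and, subject to this, the fewest components. Let $N$ be the normal space at $p$ to the orbit of $p$. For small $u\in N$, the point $p$ is the unique point of the orbit nearest to $p+u$. Hence $\stab(p+u)\subseteq J$.

The map $O(q)\times N\to W$ given by $(h,u)\mapsto h(p+u)$ is a submersion at $(I,0)$. For small $\tau$ we may therefore write $\Psi(x+\tau v)=h(\tau)(p+u(\tau))$, with $h,u$ smooth, $h(0)=I$, and $u(0)=0$. The subgroup $\stab(p+u(\tau))$ of $J$ is conjugate to $\stab(\Psi(x+\tau v))$. By the choice of $x$ it equals $J$. So $J$ fixes $u(\tau)$, and differentiation gives $\Psi(v)=h'(0)\cdot p+u'(0)$.
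\end{proof}

\subsection{Ternary Signatures}
We first dispose of the part of a ternary signature in which two inputs lie in subspaces of small multiplicity. The argument is modeled on the observation, going back to Flanders \cite{flanders}, that a matrix space maps the kernel of its generic member into the image of that member.

\begin{lemma}\label{lem:poor}
Let $Y\subseteq V$ be a subspace, let $\tc\subseteq Y^{\otimes3}$ be finite, and let $b\ge1$. There are $x_1,\dots,x_{8b}\in Y$ with the following property. Let $K$ be the stabilizer of $P_Y$ and all the matrices $T(x_i)$ with $T\in\tc$. Let $Q$ be the sum of those $K$-isotypic components of $Y$ that have multiplicity less than $b$. Then
\[
 P_Q\,T(v)\,P_Q\in\ac_K\qquad\text{for all $T\in\tc$ and $v\in V$.}
\]
\end{lemma}
\begin{proof}
Choose $(x_i)_i\in Y^{8b}$ by applying Lemma \ref{lem:generic} to $\Psi((x_i)_i)=(T(x_i))_{T,i}$. Fix $T$ and irreducible $K$-submodules $E,E'\subseteq Q$. It suffices to show that $P_ET(v)P_{E'}\in\ac_K$. Since $T(v)=T(P_Yv)$, we may assume $v\in Y$.

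The matrices $M_i=T(x_i)$ commute with $K$, so
\[
 (M_i|_{E'},\,M_i^\top|_E)\in\Hom_K(E',Y)\oplus\Hom_K(E,Y).
\]
The endomorphism algebra of an irreducible real module has dimension at most $4$. The space on the right therefore has dimension at most $8(b-1)$, and the $8b$ pairs are linearly dependent. Choose $c$ with $\sum_ic_i^2=1$ such that $M=\sum_ic_iM_i$ satisfies $MP_{E'}=0$ and $P_EM=0$.

Apply Lemma \ref{lem:generic} in the direction $(c_iv)_i$. Since $K$ fixes $\Psi((x_i)_i)$, this gives $c_iT(v)=ZM_i-M_iZ+B_i$, with the same $Z$ for all $i$ and with $B_i\in\ac_K$. Multiply by $c_i$ and sum to get $T(v)=ZM-MZ+B$ with $B\in\ac_K$. Hence $P_ET(v)P_{E'}=P_EBP_{E'}\in\ac_K$.
\end{proof}

Next we treat a ternary signature whose space of slices is invariant, even though the individual slices need not be.

\begin{lemma}\label{lem:close}
Let $K$ be classical, let $Y\subseteq V$ be $K$-invariant, and let $\tc\subseteq Y^{\otimes3}$ be finite. Suppose that for each $T\in\tc$ the matrix space $T(V)=\{T(v):v\in V\}$ is invariant under conjugation by $K$. Then there are $y,z,z'\in Y$ such that every $T\in\tc$ is $2$-reducible over
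\[
 K'=K\cap\stab\big(\{y\}\cup\{T(z),T(z'):T\in\tc\}\big).
\]
\end{lemma}
\begin{proof}
Let $W$ be the smallest subspace that contains $y$ and is invariant under $\ac_K$, the matrices $T(z)$ and $T(z')$, and their transposes. The group $K'$ fixes $W$ pointwise.

Decompose $Y$ orthogonally into irreducible $K$-modules. Then $T$ is the sum, over pairs $E,E'$ of summands, of the pieces $(I\otimes P_E\otimes P_{E'})T$. Put $\mc=P_ET(V)P_{E'}$, a $K$-invariant space. The piece is $1$-reducible if $\mc\subseteq\ac_K$. It is $2$-reducible over $K'$ if $K'$ fixes $E$ or $E'$ pointwise. So it suffices to arrange that
\begin{equation}\label{eq:inW}
 E\subseteq W\quad\text{or}\quad E'\subseteq W
\end{equation}
whenever $\mc\not\subseteq\ac_K$ and both $E$ and $E'$ are nontrivial $K$-modules.

Since $P_E\in\ac_K$, the condition $E\subseteq W$ says that the vectors $P_EAy$ span $E$, where $A$ ranges over words in the matrices defining $W$. This is a Zariski open condition on $(y,z,z')\in Y^3$. Finitely many nonempty Zariski open sets have a common point. Thus it suffices to achieve \eqref{eq:inW} for one triple $(T,E,E')$ at a time.

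Using Proposition \ref{prop:classical}, write $E=\rr^\mu\otimes\dd$ and $E'=\rr^{\mu'}\otimes\dd'$. The factor of $K$ acting on $E$ contains $O(\mu)\otimes1$, and the right multiplications by $\dd$ on $E$, extended by zero, belong to $\ac_K$. The same holds for $E'$. So if $W$ contains $v\otimes\delta$ with $\delta\ne0$, it contains $v\otimes\dd$. This gives the following rule, and likewise its analogue for maps from $E$ to $E'$:
\begin{equation}\label{eq:rule}
 \text{if $A\otimes\lambda:E'\to E$ preserves $W$, $\lambda\ne0$, and $v\otimes\dd'\subseteq W$, then $Av\otimes\dd\subseteq W$.}
\end{equation}

\emph{Case 1: $E$ and $E'$ are not isomorphic.} Distinct factors of $K$ act on them. Hence $\mc$ is closed under left multiplication by $O(\mu)\otimes1$ and under right multiplication by $O(\mu')\otimes1$. Orthogonal matrices span all real matrices, so $\mc\supseteq\rr^{\mu\times\mu'}\otimes\lambda$ for some nonzero real linear map $\lambda:\dd'\to\dd$.

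By symmetry assume $\mu'\le\mu$. Choose $A,B\in\rr^{\mu\times\mu'}$ such that $A^\top B$ is a cyclic shift of the coordinates of $\rr^{\mu'}$. Choose $z,z'$ so that the $(E,E')$ blocks of $T(z)$ and $T(z')$ are $A\otimes\lambda$ and $B\otimes\lambda$, and let $y=e_1\otimes1\in E'$. Applying \eqref{eq:rule} alternately to $B\otimes\lambda$ and $A^\top\otimes\lambda^\top$ gives $E'\subseteq W$.

\emph{Case 2: $E$ and $E'$ are isomorphic.} An equivariant isometry between them belongs to $\ac_K$. Composing with it, we may identify $E'$ with $E$. If $\mu=1$, any nonzero $y\in E$ gives $E\subseteq W$. So let $\mu\ge2$.

Suppose first that $\mc\subseteq I\otimes\End_\rr(\dd)$. For a unit $\delta\in\dd$, conjugate $I\otimes\lambda\in\mc$ by $\operatorname{diag}(\delta,1,\dots,1)\in U(\mu,\dd)$. The result lies in $\mc$, so its first two diagonal blocks agree. Thus $\lambda$ commutes with all left multiplications, and $\mc\subseteq\ac_K$, contrary to assumption.

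Under conjugation by $O(\mu)$, the scalar, traceless symmetric, and skew-symmetric matrices form three absolutely irreducible, pairwise nonisomorphic modules. By the previous paragraph, $\mc$ contains $\mc_0\otimes\lambda$ for some $\lambda\ne0$, where $\mc_0$ is one of the last two. Each of these two contains a tridiagonal matrix $A$ with zero diagonal and nonzero subdiagonal entries. The vectors $e_1,Ae_1,A^2e_1,\dots$ then span $\rr^\mu$. Choose $z$ so that the block of $T(z)$ is $A\otimes\lambda$, and let $y=e_1\otimes1$. By \eqref{eq:rule}, $E\subseteq W$.
\end{proof}

We now combine the two lemmas in a recursion that squares the parameter $t$ at each step.

\begin{lemma}\label{lem:ternary}
There is an absolute constant $c$ with the following property. Let $t\ge2$ and $\ell\ge0$ be integers with $t^{2^\ell}\ge q$. Let $Y\subseteq V$ be a subspace and let $\tc\subseteq Y^{\otimes3}$ be finite. Then there are a set $X\subseteq Y$ of at most $64t$ vectors and a set $\Sc$ of signatures of arity at most two such that
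\[
 \stab(\Sc)\subseteq\stab(\tc)\qquad\text{and}\qquad\Sc\subseteq\cl{\tc\cup X\cup\{P_Y\}}{c\ell}.
\]
\end{lemma}
\begin{proof}
We use induction on $\ell$. If $\ell=0$ then $t\ge q$, and we take both $X$ and $\Sc$ to be a basis of $Y$.

Let $\ell\ge1$. We may assume that $\tc$ is closed under permuting inputs. We construct sets $\Sc_1\subseteq\dots\subseteq\Sc_5$ of signatures of arity at most two, and write $K_i=\stab(\Sc_i)$.

\medskip\noindent\emph{Step 1: small multiplicities.}
Apply Lemma \ref{lem:poor} with $b=2t$. Put its $16t$ vectors $x_i$ in $X$, and let $\Sc_1$ consist of $P_Y$ and the matrices $T(x_i)$. Write $Y=Q\oplus R$, where $R$ is the sum of the $K_1$-isotypic components of $Y$ of multiplicity at least $2t$. For $T\in\tc$ put
\[
 T^Q=(I\otimes P_Q\otimes P_Q)T,\qquad T^R=(I\otimes P_R\otimes P_R)T .
\]
By Lemma \ref{lem:poor}, $T^Q$ is $1$-reducible over $K_1$.

\medskip\noindent\emph{Step 2: recursion on large multiplicities.}
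Define
\[
 \Gamma_T=\sum_{i=1}^qT^R(e_i)\otimes T^R(e_i)\in R^{\otimes4},
\]
which is a contraction of $T^R\otimes T^R$. Choose $x_0\in R$ by applying Lemma \ref{lem:generic} to $x\mapsto(\Gamma_T(x))_{T\in\tc}$, and add $x_0$ to $X$.

Let $R_0$ be a sum of one irreducible submodule from each $K_1$-isotypic component of $R$. Decompose $R$ orthogonally into irreducibles. Let $D_i$ be an equivariant isometry from the $i$th summand into $R_0$, extended by zero. Then $D_i\in\ac_{K_1}$ and $\sum_iD_i^\top D_i=P_R$. Let
\[
 \tc'=\{(D_i\otimes D_j\otimes D_k)\,\Gamma_T(x_0):T\in\tc,\text{ all }i,j,k\}\subseteq R_0^{\otimes3}.
\]
Apply the induction hypothesis to $R_0$ and $\tc'$, with parameters $t^2$ and $\ell-1$. It gives a set $X'\subseteq R_0$ of at most $64t^2$ vectors and a set $\Sc'$. Put $\Sc_2=\Sc_1\cup\Sc'$. Since $\Gamma_T(x_0)$ is recovered from $\tc'$ by applying the matrices $D_i^\top$ and summing, the group $K_2$ fixes every $\Gamma_T(x_0)$.

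The set $X'$ is too large to add to $X$, so we encode it. By the definition of $R$, there are $2t$ equivariant isometries $J_j:R_0\to R$ with pairwise orthogonal images. Extended by zero, they lie in $\ac_{K_1}$. List $X'$ as $(z_{ij})$ with $1\le i\le32t$ and $1\le j\le2t$, padding with zeros. Add to $X$ the $32t$ vectors
\[
 x_i'=\sum_jJ_jz_{ij}.
\]
Then $z_{ij}=J_j^\top x_i'$. By Proposition \ref{prop:rules},
\begin{equation}\label{eq:input}
 \tc'\cup X'\cup\{P_{R_0}\}\subseteq\cl{\tc\cup X\cup\Sc_1}{O(1)}.
\end{equation}

\medskip\noindent\emph{Step 3: invariant spaces of slices.}
Let $P\in\ac_{K_2}$ be the projector onto $U_{K_2}^\perp$. It commutes with $P_Y$ and $P_R$. Put
\[
 T^\flat=(I\otimes P\otimes P)T^R\in Y^{\otimes3},\qquad
 \Gamma_T^\flat=P^{\otimes4}\Gamma_T=\sum_iT^\flat(e_i)\otimes T^\flat(e_i).
\]
The difference $T^R-T^\flat$ is a sum of permuted products of a matrix and a vector of $U_{K_2}$. So it is $2$-reducible over $K_2$.

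We claim that $\Gamma_T^\flat$ is also $2$-reducible over $K_2$. We have $\Gamma_T(e_i)=\Gamma_T(P_Re_i)$, and $K_2$ fixes all the slices $\Gamma_T(x_0)$. The choice of $x_0$ therefore gives
\[
 \Gamma_T(e_i)=Z_i\cdot\Gamma_T(x_0)+B_i
\]
with $B_i$ fixed by $K_2$. By Proposition \ref{prop:classical}, the ternary signatures $\Gamma_T(x_0)$ and $B_i$ are sums of permuted products $u\otimes A$ with $u\in U_{K_2}$ and $A\in\ac_{K_2}$. As $Pu=0$,
\[
 P^{\otimes3}(u\otimes A)=0,\qquad P^{\otimes3}\big(Z_i\cdot(u\otimes A)\big)=PZ_iu\otimes PAP .
\]
Thus $\Gamma_T^\flat=\sum_iPe_i\otimes P^{\otimes3}\Gamma_T(e_i)$ is a sum of permuted products $(Pe_i\otimes PZ_iu)\otimes PAP$. This proves the claim.

Apply Lemma \ref{lem:extract} to each $\Gamma_T^\flat$, and add the resulting signatures to $\Sc_2$ to form $\Sc_3$. Then $K_3$ fixes every $\Gamma_T^\flat$. Viewed as a positive semidefinite operator on $V\otimes V$, the signature $\Gamma_T^\flat$ has image $T^\flat(V)$. Hence $T^\flat(V)$ is $K_3$-invariant.

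\medskip\noindent\emph{Step 4: conclusion.}
Apply Lemma \ref{lem:close} to $K_3$, $Y$, and the signatures $T^\flat$. Add its three vectors $y,z,z'$ to $X$. Form $\Sc_4$ by adding $y$ and all $T^\flat(z),T^\flat(z')$ to $\Sc_3$. Now every $T^\flat$, and hence every $T^R$, is $2$-reducible over $K_4$.

Split each of the three inputs of $T\in\tc$ along $Y=Q\oplus R$. In each of the eight resulting pieces, two inputs lie in the same summand. So, after permuting inputs, each piece arises from $S^Q$ or $S^R$, for some $S\in\tc$, by applying $P_Q$ or $P_R$ to the first input. Therefore $T$ is $2$-reducible over $K_4$. A last application of Lemma \ref{lem:extract} gives $\Sc:=\Sc_5$, whose stabilizer fixes $\tc$.

It remains to count. We have $|X|\le16t+1+32t+3\le64t$. Put $\Sc_0=\{P_Y\}$. For $i\ne2$, Proposition \ref{prop:rules} and Lemma \ref{lem:extract} give $\Sc_i\subseteq\cl{\tc\cup X\cup\Sc_{i-1}}{O(1)}$, because only products of bounded total arity were used. For $i=2$, the induction hypothesis and \eqref{eq:input} give the same inclusion with degree $c(\ell-1)+O(1)$. These degrees add up to $c(\ell-1)+O(1)$, with an implied constant independent of $c$. This is at most $c\ell$ if $c$ is large enough.
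\end{proof}

\subsection{Higher Arities}
Each further input costs one generic slice and one more application of the ternary case.

\begin{proof}[Proof of Lemma \ref{lem:pin}]
Replacing $\fc$ by a subset with the same span in each arity, we may assume that it is finite. We use induction on $n$, and write $\kappa(n)$ for the degree obtained.

For $n=3$, apply Lemma \ref{lem:ternary} to the ternary members of $\fc$, with $Y=V$, $t=2$, and $\ell=\ell(q)$. Add the other members of $\fc$ to $\Sc$. This uses at most $128$ vectors and gives $\kappa(3)=c\,\ell(q)$, since $P_Y=I$ is fixed by all of $O(q)$.

Let $n\ge4$, and let $\fc_n$ be the set of $n$-ary members of $\fc$. Choose $x\in V$ by applying Lemma \ref{lem:generic} to $x\mapsto(F(x))_{F\in\fc_n}$. The set
\[
 \fc'=(\fc\setminus\fc_n)\cup\{F(x):F\in\fc_n\}\subseteq\cl{\fc\cup\{x\}}{n+1}
\]
has arities at most $n-1$. The induction hypothesis gives $X_1$ and $\Sc_1$ such that $K=\stab(\Sc_1)$ fixes $\fc'$.

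For $F\in\fc_n$ we have $F(e_i)=Z_i\cdot F(x)+B_i$, where $K$ fixes both $F(x)$ and $B_i$. By Proposition \ref{prop:classical}, $F(x)$ is a sum of permuted products of $K$-fixed vectors and matrices. By the Leibniz rule, $Z_i$ changes only one factor in each resulting term. So $F(e_i)$ is $2$-reducible over $K$, and $F=\sum_ie_i\otimes F(e_i)$ is $3$-reducible over $K$.

Lemma \ref{lem:extract} gives a finite set $\tc\subseteq\cl{\fc\cup\Sc_1}{5n+7}$ of signatures of arity at most three such that $K\cap\stab(\tc)$ fixes $\fc_n$. Apply the case $n=3$ to $\tc$ to obtain $X_2$ and $\Sc_2$. Take $X=\{x\}\cup X_1\cup X_2$ and $\Sc=\Sc_1\cup\Sc_2$. Then $\stab(\Sc)$ fixes $\fc$, we have $|X|\le|X_1|+129$, and
\[
 \kappa(n)\le(n+1)+\kappa(n-1)+(5n+7)+\kappa(3).
\]
Therefore $\kappa(n)=O(n(n+\ell(q)))$.
\end{proof}

\section{Sharpness and a Consequence of Theorem \ref{thm:main}}\label{sec:cons}
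\subsection{A linear lower bound}
The following example is a Holant form of the parity construction of Cai, F\"urer, and Immerman \cite{cfi}. Its analysis is in the spirit of work on oddomorphisms by Roberson \cite{roberson} and Neuen \cite{neuen}.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for every sufficiently large $q$, there are symmetric ternary signatures $F,G$ on a domain of size $q$, with entries in $\{0,\pm1\}$, that agree on all grids of treewidth at most $\gamma q$ but are not ortho-equivalent.
\end{theorem}
\begin{proof}
Let $N$ be the largest even integer with $3N/2\le q$. Let $B$ be a simple cubic graph on $N$ vertices whose edge expansion is bounded below by a positive absolute constant. Such graphs exist for all large even $N$ \cite{bollobas}. For a small absolute constant $\eta>0$, deleting any $\eta N$ or fewer vertices from $B$ leaves a \emph{large} component, meaning one with more than $N/2$ vertices. Otherwise some union of components would have between $N/4$ and $N/2$ vertices and at most $3\eta N$ outgoing edges.

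Identify $E(B)$ with a subset of the domain, and fix a vertex $v_0$ of $B$. Let $F_{abc}=1$ if $a,b,c$ are the three edges at some vertex of $B$, and let $F_{abc}=0$ otherwise. Define $G$ in the same way, but with value $-1$ when that vertex is $v_0$.

An edge assignment $\sigma$ of nonzero weight on a grid $\Omega$ determines a map $\pi:V(\Omega)\to V(B)$. Its weight is $1$ for $F$ and $(-1)^{|\pi^{-1}(v_0)|}$ for $G$. So $\Omega$ distinguishes $F$ from $G$ exactly when some such assignment has $|\pi^{-1}(v_0)|$ odd. The grid $\Omega=B$ has such an assignment, so $F$ and $G$ are not ortho-equivalent.

Fix any distinguishing grid $\Omega$ and such an assignment. For each edge $uv$ of $B$, the edges assigned the value $uv$ form a perfect matching of $\pi^{-1}(\{u,v\})$, if we ignore vertexless loops. Since $B$ is connected, every fiber of $\pi$ has odd size.

Suppose $\Omega$ has a tree decomposition with bags $S_t$ of size at most $\eta N$. For a tree edge $tt'$, the set $S=S_t\cap S_{t'}$ separates the remaining vertices of $\Omega$ into two sides. Let $C_{tt'}$ be the large component of $B-\pi(S)$. If $u,v\in C_{tt'}$ are adjacent, the matching for $uv$ avoids $S$ and respects the two sides. Hence the parity of the number of vertices of $\pi^{-1}(v)$ on a given side is the same for all $v\in C_{tt'}$. Exactly one side is odd. Orient $tt'$ toward that side.

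The oriented tree has a sink $t$. Choose $v$ in the large component of $B-\pi(S_t)$. Then $v\in C_{tt'}$ for every neighbor $t'$ of $t$. The fiber $\pi^{-1}(v)$ avoids $S_t$ and has an even number of vertices in each branch at $t$. Its size is therefore even, a contradiction. So $\Omega$ has treewidth greater than $\eta N-1$.
\end{proof}

\subsection{Certificates of inequivalence}
Ortho-equivalence of $\fc$ and $\gc$ is expressed by the polynomial equations
\begin{equation}\label{eq:system}
 g^\top g-I=0,\qquad gg^\top-I=0,\qquad gF-G=0\quad(F\leftrightsquigarrow G)
\end{equation}
in $q^2$ unknowns. A \emph{Nullstellensatz refutation of degree $w$} is a polynomial identity $1=\sum_ip_if_i$, where the $f_i$ are entries of the left sides of \eqref{eq:system} and $\deg(p_if_i)\le w$.

\begin{corollary}\label{cor:null}
If similar sets $\fc,\gc$ of real signatures of arity at most $n$, where $n\ge3$, are not ortho-equivalent, then \eqref{eq:system} has a Nullstellensatz refutation of degree $O(n^3(n+\ell(q))q)$. For the signatures of Theorem \ref{thm:lower}, every refutation has degree $\Omega(q)$.
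\end{corollary}
\begin{proof}
Let $w$ be as in Theorem \ref{thm:main}, and suppose there is no refutation of degree $w$. By linear duality, some functional $L$ on polynomials of degree at most $w$ has $L(1)=1$ and annihilates all the allowed products $p_if_i$. The operator $\Phi=\bigoplus_{j\le w}L(g^{\otimes j})$ then commutes with permutations, insertions of $I$, and contractions, and it satisfies \eqref{eq:Phi}. The last paragraph of the proof of Lemma \ref{lem:pseudo} yields a pseudo-transformation of degree $w$. This contradicts Theorem \ref{thm:main}.

For the signatures of Theorem \ref{thm:lower}, Lemma \ref{lem:pseudo} gives a pseudo-transformation of degree $\lfloor\gamma q\rfloor$. Applying it to a refutation of that degree would give $1=0$.
\end{proof}

\section{Possible Variations of Theorem \ref{thm:main}}\label{sec:var}
\subsection{Complex-valued signatures}
Suppose $\fc$ and $\gc$ are sets of complex signatures that are closed under entrywise conjugation, and that their bijection respects conjugation. A grid built from their real and imaginary parts expands into grids on the same multigraph. Applying Theorem \ref{thm:main} to these parts shows that (i) and (iii) remain equivalent, with the same width. For arbitrary complex signatures, ortho-equivalence can fail even when all Holant values agree \cite{young}. One may still ask whether grids of nearly linear width determine all the values. Our proof does not show this, because Lemma \ref{lem:pseudo} and Section \ref{sec:pin} rely on positive definiteness.

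\subsection{Linear width}
Theorems \ref{thm:main} and \ref{thm:lower} leave a gap of $\log\log q$ for fixed arity. This factor comes only from the depth of the recursion in Lemma \ref{lem:ternary}. A version of that lemma with a bounded number of vectors and bounded degree would give width $O(q)$ for each fixed arity, with no change to Section \ref{sec:round}. We have not been able to prove such a version. Our bound also grows with the arity, and we know of no example that forces treewidth to do so. We expect both losses to be avoidable.

\begin{conjecture}
There is an absolute constant $C$ such that similar sets of real signatures on a domain of size $q$, of arbitrary arities, are ortho-equivalent whenever they agree on all grids of treewidth at most $Cq$.
\end{conjecture}

\end{document}
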